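\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\om}{\omega}
\newcommand{\Pf}{\mathsf{P_f}}
\newcommand{\Mul}{\mathsf{M}}
\newcommand{\mo}{\mathbf{o}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\oinf}{\underline{\mathbf{o}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\emb}{\hookrightarrow}

\title{Short proofs for the ordinal invariants of finitary powersets}
\author{Claude}
\date{Autonomous unpublished manuscript}

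\begin{document}
\maketitle

\begin{abstract}
The finite subsets of a well-quasi-order (wqo) $A$ form a wqo $\Pf(A)$ under
domination. Abriola, Halfon, Lopez, Schmitz, Schnoebelen and Vialard gave tight
bounds on its maximal order type, height and width, and determined its height
when $A$ is elementary.

We give simpler proofs of these results. The bound on the height comes from one
explicit ranking function, and the bound on the width from the choice of a
minimal downset. We also find the optimal constant in the height bound, and
attain it at every height.

For elementary wqos, one explicit chain of finite sets gives both the height
and the recursion that computes it. Ideal completions, condensations and
weakened widths are no longer needed.
\end{abstract}

\section{Introduction}

A well-quasi-order has no infinite bad sequence, no infinite decreasing sequence
and no infinite antichain. Each of these properties can be quantified by an
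ordinal, which gives the \emph{maximal order type} $\mo$, the \emph{height} $\h$
and the \emph{width} $\w$ \citep{dJP,KT}. For many constructions on wqos, the
invariants of the result are determined by those of the arguments; see the
survey by \citet{DSS}.

The finitary powerset $\Pf(A)$ is an exception. \citet{AHLSSV} showed that its
invariants are not determined by those of $A$, and found the best possible
bounds. They also computed them on a family of \emph{elementary} wqos, where the
main difficulty is the height. Their bounds have since been applied to
transfinite sequences and labelled trees by \citet{Altman}, \citet{CP} and
\citet{Smirnov}, who quote them without new proofs. According to \citet{CP}, the
inequality $\mo(\Pf(A))\leq 2^{\mo(A)}$ had earlier been folklore.

\paragraph*{Contributions.}
We reprove the two main results of \citet{AHLSSV}. The first is the collection
of tight bounds in Table~\ref{tab:bounds}. The second is that, for elementary
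$E$, the height $\h(\Pf(E))$ equals the weakened maximal order type $\oinf(E)$
and is given by a recursion on $E$ (Theorem~\ref{thm:elem}). We use only the
descent equations and the classical formulas for sums and Cartesian products.

\begin{table}[ht]
\centering
\caption{The bounds. Here $\h(A)=\om\cdot\beta+n$ with $n<\om$, and $k<\om$
counts the elements of $A$ of rank at least $\om\cdot\beta$, up to equivalence.
The last row assumes $\w(A)\geq\om$.}
\label{tab:bounds}
\medskip
\begin{tabular}{cccl}
\toprule
Invariant & Lower bound & Upper bound & \\
\midrule
$\mo(\Pf(A))$ & $1+\mo(A)$ & $2^{\mo(A)}$
  & Theorems~\ref{thm:mot}, \ref{thm:tight}\\
$\h(\Pf(A))$ & $1+\h(A)$ & $\om^{\beta}\cdot(k+1)$
  & Theorems~\ref{thm:height}, \ref{thm:tight}\\
$\w(\Pf(A))$ & $2^{\w(A)}$ & none
  & Theorems~\ref{thm:width}, \ref{thm:tight}, Example~\ref{ex:none}\\
\bottomrule
\end{tabular}
\end{table}

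The simplifications are as follows.
\begin{itemize}
\item The height bound was proved by a transfinite induction through
lexicographic products. We write down a strictly increasing map into the
ordinals, with no induction.
\item The width bound relied on transferable orders, an induction on the height
that extracts one, and a product theorem of \citet[Thm.~4.16]{DSS}. The
one-paragraph Lemma~\ref{lem:product} replaces all three.
\item For the maximal order type, removing a single element replaces a partition
lemma that rests on the existence of maximal linearisations.
\item All the nontrivial extremal examples come from one recursion. Tightness
for the height was previously derived from the theorem on elementary wqos, at
heights $\om^{\om^\alpha}+n$. We prove it directly, at all heights.
\item The theorem on elementary wqos used ideal completions for one inequality,
condensations for the other, and the width bound together with a weakened width
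for the recursion. We obtain all three statements from one cycle of
inequalities, whose main step is the chain of Lemma~\ref{lem:chain}.
\end{itemize}
The steps that we keep from the original proofs are credited where they occur.

\paragraph*{Outline of the article.}
Section~\ref{sec:basics} fixes the notation. The bounds are proved in
Section~\ref{sec:bounds} and attained in Section~\ref{sec:tight}.
Section~\ref{sec:elem} treats elementary wqos; from
Sections~\ref{sec:bounds} and~\ref{sec:tight} it needs only
Theorem~\ref{thm:mot}.

\section{Basics}\label{sec:basics}

\paragraph*{Well-quasi-orders and their operations.}
A quasi-order is a \emph{wqo} if it is well-founded and has no infinite
antichain. Identifying equivalent elements changes none of the invariants
below, so we treat wqos as partial orders when convenient. We write $x\perp y$
for incomparability, and $A\emb B$ if there is an \emph{embedding}, that is, a
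map $g\colon A\to B$ with $x\leq y\iff g(x)\leq g(y)$. For an ordinal $\gamma$,
the relation $\gamma\emb B$ thus says that $B$ has a chain of type $\gamma$. A
\emph{downset} is a downwards closed subset, and $\dc S$ is the downset
generated by $S$.

We write $\Gamma_n$ for the antichain of size $n$, $A\sqcup B$ for the disjoint
sum, $A+B$ and $\sum_{i<\alpha}A_i$ for lexicographic sums, and $A\times B$ and
$A^{\times n}$ for Cartesian products. The finite words $A^{<\om}$ and the
finite multisets $\Mul(A)$ are ordered by embedding: $u\leq v$ if some
injection, increasing in the case of words, sends each position of $u$ to a
position of $v$ with a greater or equal entry. The multisets of size exactly $n$
form $\Mul_n(A)$.

\paragraph*{Ordinal arithmetic.}
Natural sum and product are written $\oplus$ and $\otimes$. The ordinals below a
power of $\om$ are closed under $\oplus$. An ordinal of the form
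$\om^{\om^\alpha}$ is called \emph{indecomposable}; the ordinals below it are
closed under $\otimes$ as well. We have
$2^{\om\cdot\beta+n}=\om^\beta\cdot2^n$ for $n<\om$. Consequently
$2^\alpha\oplus2^\alpha=2^{\alpha+1}$ for all $\alpha$, and $2^\lambda$ is an
infinite power of $\om$ for every limit $\lambda$.

\paragraph*{Ordinal invariants.}
For a relation $R$, let $A_{Rx}=\{y\in A\mid y\mathrel{R}x\}$. The invariants of
a wqo are defined by the \emph{descent equations}
\[
\mo(A)=\sup_{x\in A}\bigl(\mo(A_{\not\geq x})+1\bigr),\quad
\h(A)=\sup_{x\in A}\bigl(\h(A_{<x})+1\bigr),\quad
\w(A)=\sup_{x\in A}\bigl(\w(A_{\perp x})+1\bigr).
\]
The \emph{rank} of $x$ is $\rk(x)=\h(A_{<x})$. The elements of a given rank form
an antichain, so there are finitely many of them. We use the following standard
facts \citep{dJP,KT,AB,DSS}.
\begin{enumerate}
\item[(F1)] All three invariants are monotone under $\emb$, and $\w\leq\mo$.
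Ordinals satisfy $\mo(\alpha)=\h(\alpha)=\alpha$, and finite posets satisfy
$\mo(Q)=|Q|$. Taking a monotone image does not increase $\mo$. If there is a
strictly increasing map $A\to\alpha$, then $\h(A)\leq\alpha$.
\item[(F2)] If $A=B\cup C$, then $\mo(A)\leq\mo(B)\oplus\mo(C)$ and
$\w(A)\leq\w(B)\oplus\w(C)$. Both are equalities when $A=B\sqcup C$.
\item[(F3)] $\mo(A\times B)=\mo(A)\otimes\mo(B)$, and
$\rk(x,y)=\rk(x)\oplus\rk(y)$ in $A\times B$.
\item[(F4)] The sum $\sum_{i<\alpha}A_i$ has maximal order type
$\sum_i\mo(A_i)$, height $\sum_i\h(A_i)$ and width $\sup_i\w(A_i)$.
\end{enumerate}
If $D\subsetneq D'$ are downsets and $x\in D'\setminus D$, then
$D\subseteq D'_{\not\geq x}$. Hence
\begin{equation}\label{eq:strict}
D\subsetneq D'\implies\mo(D)<\mo(D').
\end{equation}
In particular, inclusion is well-founded on the downsets of a wqo.

\paragraph*{Finitary powerset.}
The set $\Pf(A)$ of finite subsets of $A$ is a wqo under the Hoare ordering,
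where $S\sqsubseteq T$ means $\dc S\subseteq\dc T$. We write $\sqsubset$ for the
strict ordering. Splitting a set into its two parts gives
$\Pf(A\sqcup B)\cong\Pf(A)\times\Pf(B)$. The empty set and the singletons give
$1+A\emb\Pf(A)$, so that
\begin{equation}\label{eq:lower}
1+\mo(A)\leq\mo(\Pf(A))\qquad\text{and}\qquad 1+\h(A)\leq\h(\Pf(A)).
\end{equation}
A nonempty finite set of ordinals is equivalent to the singleton of its maximum,
so $\Pf(\alpha)\cong1+\alpha$.

\section{Bounds for $\Pf(A)$}\label{sec:bounds}

\subsection{Maximal Order Type}

The limit case below is that of \citet{AHLSSV}. Removing a maximal element in
the successor case goes back to \citet{dJP}.

\begin{theorem}\label{thm:mot}
Every wqo $A$ satisfies $1+\mo(A)\leq\mo(\Pf(A))\leq2^{\mo(A)}$.
\end{theorem}
\begin{proof}
The lower bound is in~\eqref{eq:lower}. For the upper bound, take $A$ to be a
partial order and induct on $\mo(A)$. The case $A=\emptyset$ is clear.

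If $\mo(A)=\alpha+1$, choose $x$ such that $B=A_{\not\geq x}$ has
$\mo(B)=\alpha$. An element $y>x$ would give downsets
$B\subsetneq A_{\not\geq y}\subsetneq A$, contradicting~\eqref{eq:strict}. Thus
$A=B\cup\{x\}$, and $\Pf(A)$ is the union of $\Pf(B)$ and its monotone image
under $S\mapsto S\cup\{x\}$. So
$\mo(\Pf(A))\leq2^\alpha\oplus2^\alpha=2^{\alpha+1}$.

If $\mo(A)=\lambda$ is a limit, then for each $S$ we have
$\Pf(A)_{\not\sqsupseteq S}=\bigcup_{x\in S}\Pf(A_{\not\geq x})$. By (F2), its
maximal order type is at most
$\bigoplus_{x\in S}2^{\mo(A_{\not\geq x})}<2^\lambda$. The descent equation
gives $\mo(\Pf(A))\leq2^\lambda$.
\end{proof}

\subsection{Height}

We cut the ranks into blocks of length $\om$, and weigh a downset by those of
its elements that are not dominated from a higher block. The weights are
compared as in the multiset ordering of \citet{DM}.

\begin{theorem}\label{thm:height}
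Let $A$ be a wqo with $\h(A)=\om\cdot\beta+n$, where $n<\om$. Let $k<\om$ be the
number of elements of rank at least $\om\cdot\beta$, up to equivalence. Then
\[
1+\h(A)\leq\h(\Pf(A))\leq\om^\beta\cdot(k+1).
\]
In particular $\h(\Pf(A))\leq2^{\h(A)}\cdot m$ for some $m<\om$, with $m=1$ if
$\h(A)$ is a limit.
\end{theorem}
\begin{proof}
The lower bound is in~\eqref{eq:lower}. Take $A$ to be a partial order, and
define the monotone map $b$ by $\om\cdot b(x)\leq\rk(x)<\om\cdot(b(x)+1)$. For
$D=\dc S$ with $S$ finite, put
\[
c(D)=\{x\in D\mid b(y)=b(x)\text{ for all }y\in D_{\geq x}\},
\qquad
\varphi(D)=\bigoplus_{x\in c(D)}\om^{b(x)}.
\]
The set $c(D)$ contains the maximal elements of $D$. It is finite, because the
ranks of its elements lie in the finite intervals $[\om\cdot b(y),\rk(y)]$ for
$y\in S$. At most $k$ terms of $\varphi(D)$ equal $\om^\beta$ and the others are
smaller, so $\varphi(D)<\om^\beta\cdot(k+1)$. By (F1), it remains to show that
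$\varphi$ is strictly increasing.

Let $D\subsetneq D'$ be finitely generated downsets. Some maximal element of
$D'$ lies outside $D$; choose such an element $z$ with $b(z)$ largest. Then
$z\in c(D')\setminus c(D)$. Any $x\in c(D)\setminus c(D')$ lies below a maximal
element $y$ of $D'$ with $b(x)<b(y)$. As $x\in c(D)$, we have $y\notin D$, and
hence $b(x)<b(z)$. So in passing from $\varphi(D)$ to $\varphi(D')$ we gain the
term $\om^{b(z)}$ and lose only finitely many smaller powers of $\om$. Therefore
$\varphi(D)<\varphi(D')$.
\end{proof}

\subsection{Width}

The next lemma is the case of a product inequality of \citet{AHLSSV} that is
needed for powersets. We prove it by finding a disjoint sum inside the product.

\begin{lemma}\label{lem:product}
Let $\kappa$ be an infinite power of $\om$, let $P$ be a wqo with
$\w(P)\geq\kappa$, and let $Q$ be a finite poset. Then
$\w(P\times Q)\geq\kappa\cdot|Q|$.
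\end{lemma}
\begin{proof}
Induct on $|Q|$, for all $P$ at once; the case $Q=\emptyset$ is trivial. Let $q$
be maximal in $Q$, and put $Q'=Q\setminus\{q\}$. Replace $P$ by a minimal
downset of width at least $\kappa$. For each $x\in P$, the proper downset
$P_{\not\geq x}$ then has width below $\kappa$, so $\w(P_{\geq x})\geq\kappa$ by
(F2). No element of $P_{\geq x}\times Q'$ is comparable with an element of
$P_{\perp x}\times\{q\}$: the first coordinate rules out $\leq$, and the second
rules out $\geq$. By (F2) and the induction hypothesis,
\[
\w(P\times Q)\geq\kappa\cdot|Q'|+\w(P_{\perp x}).
\]
Since $\kappa$ is a limit, the descent equation gives
$\sup_x\w(P_{\perp x})\geq\kappa$, and the result follows.
\end{proof}

From here the induction runs as in \citet{AHLSSV}.

\begin{theorem}\label{thm:width}
If $\w(A)$ is infinite, then $\w(\Pf(A))\geq2^{\w(A)}$. If $\w(A)=n<\om$, then
$\w(\Pf(A))\geq\w(\Pf(\Gamma_n))$.
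\end{theorem}
\begin{proof}
If $\w(A)\geq\lambda+n$, then $n$ applications of the descent equation give
$B\sqcup\Gamma_n\emb A$ for some $B$ with $\w(B)\geq\lambda$. Taking $\lambda=0$
settles the finite case.

We show by induction on $\alpha\geq\om$ that $\w(A)\geq\alpha$ implies
$\w(\Pf(A))\geq2^\alpha$. For $\alpha=\om$, use $A\emb\Pf(A)$ and $2^\om=\om$.
Larger limits follow by continuity of exponentiation. If $\alpha=\lambda+n$ with
$\lambda$ a limit and $0<n<\om$, take $B$ as above. Then
$\Pf(B)\times\Pf(\Gamma_n)\emb\Pf(A)$ and $\w(\Pf(B))\geq2^\lambda$, so
Lemma~\ref{lem:product} gives $\w(\Pf(A))\geq2^\lambda\cdot2^n=2^\alpha$.
\end{proof}

As $\w\leq\mo$, Theorems~\ref{thm:mot} and~\ref{thm:width} have the following
consequence.

\begin{corollary}\label{cor:equal}
If $\w(A)=\mo(A)\geq\om$, then $\w(\Pf(A))=\mo(\Pf(A))=2^{\mo(A)}$.
\end{corollary}

\begin{example}[\citealp{AHLSSV}]\label{ex:none}
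No function of $\w(A)$ bounds $\w(\Pf(A))$. Indeed, for $\alpha>0$ the wqo
$\alpha\sqcup\om$ has width $2$, and $\alpha\times\om\emb\Pf(\alpha\sqcup\om)$.
For $\xi<\alpha$, the point $(\xi,0)$ is incomparable with all of
$\xi\times(\om\setminus\{0\})\cong\xi\times\om$. So
$\w(\alpha\times\om)\geq\alpha$ by induction.
\end{example}

\section{Tightness}\label{sec:tight}

\subsection{Multiplying chains while adding heights}

For wqos $X$ and $Y$, let $X*Y$ be $(X+1)\times(Y+1)$ with its greatest element
$(\top,\top)$ removed.

\begin{lemma}\label{lem:star}
We have $\h(X*Y)=\h(X)\oplus\h(Y)$. If $\gamma\emb\Pf(X)$ and $\eta\emb\Pf(Y)$,
then $\gamma\cdot\eta\emb\Pf(X*Y)$.
\end{lemma}
\begin{proof}
The height is $\rk(\top,\top)$, which is given by (F3). Take strictly increasing
chains $(C_\xi)_{\xi<\gamma}$ in $\Pf(X)$ and $(D_\zeta)_{\zeta<\eta}$ in
$\Pf(Y)$, and prolong them by $C_\gamma=\{\top\}$ and $D_\eta=\{\top\}$. For
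$\zeta<\eta$ and $\xi\leq\gamma$, put
\[
G_{\zeta,\xi}=(C_\gamma\times D_\zeta)\cup(C_\xi\times D_{\zeta+1}).
\]
If $\xi<\xi'$, then $G_{\zeta,\xi}\sqsubset G_{\zeta,\xi'}$; strictness is
witnessed by any pair in
$(C_{\xi'}\setminus\dc C_\xi)\times(D_{\zeta+1}\setminus\dc D_\zeta)$. If
$\zeta<\zeta'$, then
$G_{\zeta,\gamma}\sqsubseteq C_\gamma\times D_{\zeta'}\subseteq G_{\zeta',\xi'}$
for every $\xi'$. So the sets with $\xi<\gamma$ form a chain of type
$\gamma\cdot\eta$, and none of them contains $(\top,\top)$.
\end{proof}

\subsection{Two extremal families}

\begin{definition}\label{def:families}
Define $K_\alpha$ and $L_\alpha$ by the following recursion. The third row
applies when the Cantor normal form of $\alpha$, written as a sum of powers of
$\om$, has at least two terms. There $\alpha_2$ is the last term and $\alpha_1$
is the sum of the others, so that $\alpha=\alpha_1\oplus\alpha_2$ as well.
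\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccc}
\toprule
\alpha & K_\alpha & L_\alpha\\
\midrule
0 & \emptyset & \emptyset\\
1 & 1 & \om\\
\alpha_1+\alpha_2 & K_{\alpha_1}\sqcup K_{\alpha_2} & L_{\alpha_1}*L_{\alpha_2}\\
\om^\delta,\ \delta>0
 & \quad\sum_{\rho<\delta}\sum_{0<n<\om}K_{\om^\rho\cdot n}\quad
 & \sum_{\rho<\delta}\sum_{0<n<\om}L_{\om^\rho\cdot n}\\
\bottomrule
\end{array}
\]
\end{definition}

The family $K_\alpha$ is a variant, without lexicographic products, of the
family $\mathcal H_\alpha$ of \citet{AHLSSV}.

\begin{proposition}\label{prop:families}
For all $\alpha$, we have $\mo(K_\alpha)=\w(K_\alpha)=\alpha$,
$\h(L_\alpha)=\om\cdot\alpha$ and $\om^\alpha\emb\Pf(L_\alpha)$.
\end{proposition}
\begin{proof}
Induct on $\alpha$. The first two rows are clear, and the third follows from
(F2) and Lemma~\ref{lem:star}. In the last row, the ordinals $\om^\rho\cdot n$
have supremum $\om^\delta$ and sum $\sum_{\rho<\delta}\om^{\rho+1}=\om^\delta$,
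so (F4) gives the three equalities. A nonempty finite subset of a summand of
$L_\alpha$ strictly dominates all finite subsets of earlier summands. We may
therefore concatenate the chains given by the induction hypothesis, after
deleting $\emptyset$ from each. These chains are infinite, so the deletion does
not change their types. The result is well-ordered, of type at least
$\sup_{\rho,n}\om^{\om^\rho\cdot n}=\om^\alpha$.
\end{proof}

\begin{theorem}\label{thm:tight}
Each bound in Theorems~\ref{thm:mot}, \ref{thm:height} and~\ref{thm:width} is
attained for every value of the corresponding invariant of $A$. The bound
$\om^\beta\cdot(k+1)$ is attained for every possible triple $(\beta,n,k)$.
\end{theorem}
\begin{proof}
Ordinals attain the lower bounds~\eqref{eq:lower}. The wqo $K_\alpha$ attains
the upper bound on $\mo$ and the lower bound on $\w$. For infinite $\alpha$ this
is Corollary~\ref{cor:equal}, and for finite $\alpha$ it holds because
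$K_\alpha=\Gamma_\alpha$.

In Theorem~\ref{thm:height} every rank below $\h(A)$ occurs, so $n=k=0$ or
$1\leq n\leq k$. Take a poset $Q$ with $k$ elements and height $n$, and let
$A=L_\beta*Q$. Then $\h(A)=\om\cdot\beta+n$, and by (F3) the elements of rank at
least $\om\cdot\beta$ are the $k$ pairs $(\top,q)$ with $q\in Q$. The initial
segments of a linear extension of $Q$ show that $k+1\emb\Pf(Q)$. By
Lemma~\ref{lem:star}, $\om^\beta\cdot(k+1)\emb\Pf(A)$.
\end{proof}

\section{Elementary Wqos}\label{sec:elem}

\begin{definition}[\citealp{AHLSSV}]
The \emph{elementary} wqos are given by the expressions
\[
E::=\kappa\mid E_1\sqcup E_2\mid E_1\times E_2\mid E_1^{<\om}\mid\Mul(E_1)
\mid\Pf(E_1),
\]
where $\kappa\geq\om^\om$ is indecomposable. An \emph{approximation}
$E'\prec E$ is obtained by replacing each leaf $\kappa$ by a smaller ordinal,
each $(\cdot)^{<\om}$ by some $(\cdot)^{\times n}$, and each $\Mul$ by some
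$\Mul_n$, independently at each occurrence. The \emph{weakened maximal order
type} is $\oinf(E)=\sup_{E'\prec E}(\mo(E')+1)$.
\end{definition}

Reading tuples as words, we regard each approximation as a subset of $E$. Two
properties follow by induction on the expression.
\begin{enumerate}
\item[(A1)] \emph{Each $E'\prec E$ is contained in $\dc S$ for some finite
$S\subseteq E$.} For an ordinal $\gamma\prec\kappa$, take $S=\{\gamma\}$. At
other nodes, apply the operation used in $E'$ to the finite sets already found.
\item[(A2)] \emph{If $G$ is a subexpression of $E$, each approximation of $G$
embeds into one of $E$.} Use the inclusion for sums, and singletons for words,
multisets and sets. For products, fix a point in a nonempty approximation of the
other factor.
\end{enumerate}

Call an expression \emph{reduced} if $\Pf$ is never applied directly to an
ordinal or to a disjoint sum. The normal forms of \citet{AHLSSV} are reduced.
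Any expression can be reduced, from the leaves upwards, by two of their rules:
\[
\Pf(\kappa)\to\kappa,\qquad\Pf(E_1\sqcup E_2)\to\Pf(E_1)\times\Pf(E_2).
\]
These rules preserve the wqo up to isomorphism of quotients. They also preserve
$\oinf$, since each approximation of either side embeds into an approximation of
the other, and all our operations preserve embeddings. For reduced expressions,
define
\begin{align*}
f(\kappa)&=\kappa, &
f(E_1\sqcup E_2)=f(E_1\times E_2)&=\max(f(E_1),f(E_2)),\\
f(\Pf(E_1))&=2^{f(E_1)}, &
f(E_1^{<\om})=f(\Mul(E_1))&=f(E_1).
\end{align*}
Every value of $f$ is indecomposable and at least $\om^\om$, because
$2^\kappa=\om^\kappa$ for such $\kappa$. Finally, for an arbitrary wqo $A$, put
\[
\ell(A)=\sup_{S\in\Pf(A)}\bigl(\mo(\dc S)+1\bigr).
\]

\begin{theorem}\label{thm:elem}
Every elementary wqo $E$ satisfies $\h(\Pf(E))=\oinf(E)=\ell(E)$. If $E$ is
reduced, the common value is $f(E)$.
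\end{theorem}

We will place both $\h(\Pf(E))$ and $\oinf(E)$ above $f(E)$ and below $\ell(E)$,
and show that $\ell(E)\leq f(E)$.

\subsection{Upper bounds}

By~\eqref{eq:strict}, the map $S\mapsto\mo(\dc S)$ is strictly increasing on
$\Pf(A)$. So every wqo $A$ satisfies
\begin{equation}\label{eq:ell}
\h(\Pf(A))\leq\ell(A)\leq\mo(A)+1.
\end{equation}

\begin{lemma}\label{lem:upper}
If $E$ is reduced, then $\ell(E)\leq f(E)$.
\end{lemma}
\begin{proof}
We show by induction on $E$ that $\mo(\dc S)<f(E)$ for all finite
$S\subseteq E$. For $E=\kappa$ this holds because $\kappa$ is a limit.
Otherwise, let $D_i$ be the downset of $E_i$ generated by the finitely many
elements of $E_i$ that occur in $S$. Then $\mo(D_i)<f(E_i)$ by the induction
hypothesis.

For a sum or a product, $\dc S$ is contained in $D_1\sqcup D_2$ or in
$D_1\times D_2$. For words and multisets, it is covered by monotone images of
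finitely many powers $D_1^{\times j}$. In these four cases (F1)--(F3) give the
claim, as $f(E)$ is indecomposable. For $E=\Pf(E_1)$ we have
$\dc S\subseteq\Pf(D_1)$, so Theorem~\ref{thm:mot} gives
$\mo(\dc S)\leq2^{\mo(D_1)}<2^{f(E_1)}$.
\end{proof}

\subsection{Lower bounds}

The exponential in the recursion comes from the next lemma. It codes an ordinal
by tagging the terms of its expansion with their positions, a device used for
instance by \citet{Pelupessy} for downsets of $\mathbb N^k$. Here an extra
position $\om$ lets one finite set dominate all tails of smaller expansions,
which turns the coding into a chain.

\begin{lemma}\label{lem:chain}
If $\gamma+1\emb\Pf(X)$, then $2^\gamma\emb\Pf(\Pf(X\times(\om+1)))$.
\end{lemma}
\begin{proof}
Let $(C_\xi)_{\xi\leq\gamma}$ be strictly increasing in $\Pf(X)$. Write each
$s<2^\gamma$ in base $2$ as $s=2^{\xi_0}+\dots+2^{\xi_{m-1}}$, with
$\gamma>\xi_0>\dots>\xi_{m-1}$. Put
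\[
U_{s,j}=\bigl(C_{\xi_j}\times\{\om\}\bigr)\cup
\bigcup_{i<j}\bigl(C_{\xi_i+1}\times\{i\}\bigr)\quad(j<m),
\qquad
V_s=\{U_{s,j}\mid j<m\}.
\]
Let $s<t<2^\gamma$, and let $\eta_0>\eta_1>\cdots$ be the exponents of $t$. Let
$p$ be the length of the longest common prefix of the two lists of exponents.
Then $\eta_p$ exists, and $\xi_i<\eta_p$ whenever $p\leq i<m$. We compare each
$U_{s,j}$ with $U_{t,p}$.
\begin{itemize}
\item If $j<p$, then $U_{s,j}=U_{t,j}\in V_t$. Also
$U_{t,p}\not\sqsubseteq U_{s,j}$. Indeed, $U_{t,p}$ contains
$C_{\xi_j+1}\times\{j\}$, whereas the part of $U_{s,j}$ at positions $\geq j$ is
just $C_{\xi_j}\times\{\om\}$.
\item If $j\geq p$, then $U_{s,j}\sqsubseteq U_{t,p}$. Indeed, the two sets
agree at positions below $p$, and $C_{\eta_p}\times\{\om\}$ dominates the rest
of $U_{s,j}$. Again $U_{t,p}\not\sqsubseteq U_{s,j}$, since at position $\om$ we
have $C_{\eta_p}\not\sqsubseteq C_{\xi_j}$.
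\end{itemize}
Thus $V_s\sqsubseteq V_t$, and no member of $V_s$ dominates $U_{t,p}\in V_t$.
Hence $V_s\sqsubset V_t$.
\end{proof}

Each use of this lemma needs a factor $\om+1$. To iterate it, we keep spare
incomparable copies of the whole structure, which $\Pf$ turns into new factors.
Call a reduced $E$ \emph{wide} if, for all $\gamma<f(E)$ and $n<\om$, there are
a wqo $X$ and an approximation $E'\prec E$ such that
\[
\gamma\emb\Pf(X)\qquad\text{and}\qquad X\times(\om+1)\times\Gamma_n\emb E'.
\]

\begin{lemma}\label{lem:wide}
A reduced expression $E$ that is neither an ordinal nor a disjoint sum is wide.
\end{lemma}
\begin{proof}
Induct on $E$, and fix $\gamma<f(E)$ and $n<\om$.

\smallskip
\emph{Case $E=\Pf(E_1)$.}
Since $E$ is reduced, $E_1$ is wide by the induction hypothesis. Choose
$0<\delta<f(E_1)$ with $\gamma\leq2^\delta$. Wideness for $\delta+1$ and $n+2$
gives a wqo $X_1$ with $\delta+1\emb\Pf(X_1)$, and some $E_1'\prec E_1$
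containing $n+2$ pairwise incomparable copies of $Y=X_1\times(\om+1)$. As $X_1$
is nonempty, $Y\sqcup(\om+1)\sqcup\Gamma_n\emb E_1'$. Hence
\[
\Pf(Y)\times(\om+1)\times\Gamma_n
\emb\Pf(Y)\times\Pf(\om+1)\times\Pf(\Gamma_n)\emb\Pf(E_1').
\]
We can take $X=\Pf(Y)$, because $2^\delta\emb\Pf(X)$ by Lemma~\ref{lem:chain}.

\smallskip
\emph{Case $E=E_1\times E_2$, $E_1^{<\om}$ or $\Mul(E_1)$.}
Exchanging the factors if necessary, assume $f(E)=f(E_1)$. Descend through
disjoint sums to a subexpression $G$ of $E_1$ that is not a disjoint sum and has
$f(G)=f(E)$. If $G$ is not an ordinal, it is wide by the induction hypothesis,
and then so is $E$ by (A2).

Otherwise $G=\kappa=f(E)$. Put $\delta=\gamma\cdot n$. As $\om^2+\delta<\kappa$,
(A2) gives $\om^2+\delta\emb E_1'$ for some $E_1'\prec E_1$. It follows that
$\delta\times\om^2$ embeds into an approximation of $E$:
\begin{itemize}
\item for a product, use $E_1'\times E_2'$, where $\om^2\emb E_2'\prec E_2$ by
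(A2) applied to any leaf of $E_2$;
\item for words, use $(E_1')^{\times2}$;
\item for multisets, embed it into $\Mul_2(\om^2+\delta)\emb\Mul_2(E_1')$ by
$(\xi,\eta)\mapsto\{\eta,\om^2+\xi\}$.
\end{itemize}
Now take successive intervals $I_0<\dots<I_{n-1}$ of type $\gamma$ in $\delta$,
and $J_0<\dots<J_{n-1}$ of type $\om+1$ in $\om^2$. The rectangles
$I_i\times J_{n-1-i}$ are pairwise incomparable, so we can take $X=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elem}]
We may assume that $E$ is reduced. Descend through disjoint sums to a
subexpression $G$ that is not a disjoint sum and has $f(G)=f(E)$. By
Lemma~\ref{lem:wide}, $G$ is an ordinal or is wide. In both cases (A2) gives,
for each $\gamma<f(E)$, some $E'\prec E$ with $\gamma\emb\Pf(E')$. Then
$\gamma\leq\h(\Pf(E))$, and also $\gamma\leq\mo(E')+1\leq\oinf(E)$
by~\eqref{eq:ell}. Together with \eqref{eq:ell}, (A1) and Lemma~\ref{lem:upper},
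this yields
\[
f(E)\leq\h(\Pf(E))\leq\ell(E)\leq f(E)
\quad\text{and}\quad
f(E)\leq\oinf(E)\leq\ell(E)\leq f(E).\qedhere
\]
\end{proof}

\section{Conclusion}

We have recovered the tight bounds of \citet{AHLSSV} and their theorem on the
height of powersets of elementary wqos. Their formulas for the maximal order
type and width of elementary wqos combine Corollary~\ref{cor:equal} with earlier
results on products, words and multisets. We have not revisited that short
deduction, nor their example showing that the invariants of $A$ do not determine
those of $\Pf(A)$.

\paragraph*{An intrinsic invariant.}
\citet{AHLSSV} ask whether their weakened invariants can be freed from the
syntax of expressions. For $\oinf$, Theorem~\ref{thm:elem} gives such a
description, namely $\ell$, and $\h(\Pf(A))\leq\ell(A)$ holds for every wqo. The
inequality can be strict: $A=(\om\times\om)+1$ has $\h(\Pf(A))=\om+1$ and
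$\ell(A)=\om^2+2$. We do not know a characterisation of the wqos for which
equality holds.

\end{document}
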